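\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\UU}{\mathbb U}
\newcommand{\Pp}{\mathcal P}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\B}{\mathfrak b}
\newcommand{\p}{\mathfrak p}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathrel{\perp\!\!\!\perp}_{#1}}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
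\DeclareMathOperator{\cb}{Cb}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\title[The CBP for arbitrary rings]{The canonical base property for arbitrary rings of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise algebraically the rings of finite Morley rank with the Canonical Base Property (CBP), without assuming commutativity, associativity, connectedness or a unit. The only obstruction is an abundance of automorphisms which differ from the identity by a derivation. In characteristic $0$ the CBP holds if and only if the ring of scalars is reduced. More precisely, the number of steps needed to analyse canonical bases is the nilpotency index of the radical of that ring. An associative unitary ring without proper ideals of finite index has the CBP if and only if its central nilpotent elements have finite additive order. These results extend the classification that Loesch and Palac\'in obtained for commutative unitary rings with infinite residue fields.
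\end{abstract}

\maketitle

\section{Introduction}

A stable theory is one-based when the canonical base of a type is algebraic over any realisation. The Canonical Base Property (CBP) weakens this requirement: over a realisation, the canonical base should be almost internal to the family $\Pp$ of non locally modular strongly minimal sets. It originates in work of Pillay \cite{aP02} and of Pillay and Ziegler \cite{PZ03}, and was named by Moosa and Pillay \cite{MP08}. Chatzidakis \cite{zC12} showed that in finite rank the canonical base is always $\Pp$-analysable over a realisation. Internality can fail, as Hrushovski, Palac\'in and Pillay \cite{HPP13} discovered using derivations of the complex field. Blossier and Jimenez \cite{BJ22} obtained a second kind of counterexample from derivations of Baudisch's Lie algebra.

Loesch and Palac\'in \cite{LP23} showed that the CBP fails for many pure rings. Their main theorem concerns commutative unitary rings of finite Morley rank with no proper ideal of finite index: those with the CBP are the finite products of fields and of local rings of positive characteristic. For a finite residue field they gave a model-theoretic criterion, provided that the ring is local, uncountably categorical and equicharacteristic, and that its maximal ideal is connected. Beyond the commutative case they proved a necessary condition and produced families of counterexamples, among them the Lie rings $\g\ltimes\g^+$.

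Our aim is to remove all hypotheses on the ring. From now on a \emph{ring} is an abelian group with a bi-additive product, considered in the pure language of rings. Given a ring $R$, put
\[
Z(R)=\{x\in R \mid xR \text{ and } Rx \text{ are finite}\}.
\]
Call an automorphism $\sigma$ of $R$ \emph{infinitesimal} if $\sigma-\id$ is a derivation. In Section \ref{s:Inf} we prove that these automorphisms account for every failure of the CBP.

\begin{thm}[Theorem \ref{T:Main}]\label{T:A}
For an uncountable saturated ring $R$ of finite Morley rank, the following are equivalent:
\begin{enumerate}
\item The theory of $R$ has the CBP.
\item The group $R/Z(R)$ is almost $\Pp$-internal.
\item There is a finite set $F\subset R$ such that every infinitesimal automorphism fixing $F$ pointwise induces the identity on $R/Z(R)$.
\end{enumerate}
\end{thm}

Saturation is no restriction, as the CBP depends only on the theory. The implication from (1) to (2) is \cite[Proposition 2.6]{LP23}, which adapts an argument of Kowalski and Pillay \cite{KP06}. Its converse for the local rings described above is \cite[Theorem 6.20]{LP23}. The use of derivations to build automorphisms comes from \cite{HPP13} and \cite[Lemma 3.4]{LP23}.

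The equivalence of (1) and (2) is a case of an exact formula. Let $\lambda(R)$ be the least $n$ such that every canonical base can be analysed over a realisation in $n$ almost $\Pp$-internal steps. Thus $\lambda(R)=0$ means one-based, and $\lambda(R)\le1$ is the CBP. We show in Section \ref{s:Cb} that $\lambda(R)$ is the number of steps needed to analyse $R/Z(R)$.

In characteristic $0$ this number can be computed. The \emph{centroid} of $R$ consists of the additive maps $\gamma$ with $\gamma(xy)=\gamma(x)y=x\gamma(y)$. When $R$ is divisible as a group, the restrictions of these maps to $R^2$ form a commutative ring $\Gamma(R)$, the \emph{ring of scalars} of $R$.

\begin{thm}[Theorem \ref{T:Zero}]\label{T:B}
Let $R$ be a ring of finite Morley rank whose additive group is divisible, for instance torsion-free, and let $J$ be the nilradical of $\Gamma(R)$. Then $\lambda(R)$ is the least $n$ with $J^n=0$. In particular, $R$ has the CBP if and only if $\Gamma(R)$ is reduced.
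\end{thm}

This settles the case of all finite-dimensional algebras over algebraically closed fields of characteristic $0$, and hence of all torsion-free nilpotent groups of finite Morley rank. The proof rests on the interpretability of rings of scalars, due to Myasnikov \cite{aM90}, and on the resulting structure theory of Myasnikov and Sohrabi \cite{MS17}. In Section \ref{s:Assoc} we deduce the non-commutative form of the theorem of Loesch and Palac\'in.

\begin{thm}[Theorem \ref{T:Assoc}]
An associative unitary ring of finite Morley rank without proper ideals of finite index has the CBP if and only if each of its central nilpotent elements has finite additive order.
\end{thm}

For the remaining rings of bounded exponent, our answer is the criterion of Theorem \ref{T:A} and not an explicit list. Section \ref{s:Finite} explains why. Commutative local rings with residue field $\F_p$ already encode the problem for all rings of characteristic $p$, and in that characteristic the ring of scalars does not determine whether the CBP holds.

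Section \ref{s:Levels} collects what we need about internality. We use freely the basic theory of stability \cite{TZ12} and of groups of finite Morley rank \cite{BN94}.

\section{Levels and the canonical base property}\label{s:Levels}

In this section $\UU$ is an uncountable saturated structure of finite Morley rank in a countable language. Tuples are finite and may be imaginary, and definable sets live in $\UU^{\rm eq}$. Sets of parameters are countable, and a \emph{model} is a countable elementary substructure. The type $\stp(c/A)$ is \emph{almost $\Pp$-internal} if there is $B\supset A$ with $c\ind{A}B$ such that $c$ is algebraic over $B$ and elements of $B$-definable members of $\Pp$. Equivalently, it contains a formula defining an almost $\Pp$-internal set.

We rely on three known results. The first is a consequence of stable embeddedness.

\begin{fact}[{\cite[Appendix]{CH99}}]\label{F:Aut}
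Let $Y$ be $A$-definable. Two tuples with the same type over $A\cup Y$ are conjugate under the pointwise stabiliser $\Aut(\UU/A\cup Y)$. In particular, the fixed points of this group form $\dcl(A\cup Y)$.
\end{fact}

\begin{fact}[{\cite[Fact 2.3]{LP23}}]\label{F:Int}
If a definable set $X$ is almost $\Pp$-internal and is analysable in a definable set $Y$, then $X\subset\acl(A\cup Y)$ for some set of parameters $A$.
\end{fact}

\begin{fact}[{\cite[Proposition 1.10]{zC12}, \cite[Corollary 5.2]{PW13}}]\label{F:Zoe}
For all tuples $a$ and $b$, the type of $\cb(\stp(a/b))$ over $a$ is $\Pp$-analysable.
\end{fact}

The next definition counts the levels studied by Palac\'in and Wagner \cite{PW13}.

\begin{definition}
The \emph{level} $\ell(c/A)$ is the least $n$ for which there are tuples $c_1,\dots,c_n$ such that each $\stp(c_i/Ac_1\dots c_{i-1})$ is almost $\Pp$-internal and $c\in\acl(Ac_1\dots c_n)$. It is $\infty$ if there is no such $n$. We set
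\[
\lambda(\UU)=\sup\nolimits_{a,b}\ \ell\big(\cb(\stp(a/b))/a\big).
\]
The theory of $\UU$ has the \emph{CBP} if $\lambda(\UU)\le1$.
\end{definition}

The level does not increase if we enlarge $A$, or if we replace $c$ by a tuple from $\acl(Ac)$. Also $\ell(cc'/A)=\max\{\ell(c/A),\ell(c'/A)\}$. The three lemmas of this section are of a standard kind, and we prove them in the form we need.

\begin{lemma}\label{L:Fork}
If $A\subset B$ and $c\ind{A}B$, then $\ell(c/A)=\ell(c/B)$.
\end{lemma}
\begin{proof}
We show by induction on $n$ that $\ell(c/B)\le n$ implies $\ell(c/A)\le n$. The case $n=0$ is clear. For $n>0$, let $c_1$ be the first step of an analysis over $B$. As the rank is finite, there is a finite tuple $e$ from $\cb(\stp(Bc_1/Ac))$ with $c\ind{Ae}Bc_1$. Since $\ell(c/Bc_1e)\le n-1$, induction gives $\ell(c/Ae)\le n-1$.

The tuple $e$ is definable over a Morley sequence $(B^jc_1^j)_j$ in $\stp(Bc_1/Ac)$. The set $B'=\bigcup_jB^j$ is independent over $A$ from $c$, hence from $e$. The type $\stp(e/B')$ is almost $\Pp$-internal, and therefore so is $\stp(e/A)$.
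\end{proof}

Consequently, naming a tuple $t$ does not decrease $\lambda$, because any pair $(a,b)$ has a conjugate independent from $t$. Moreover, for an $A$-definable set $X$ the number $\ell(X)=\sup_{c\in X}\ell(c/A)$ does not depend on $A$. We have $\ell(X)\le1$ exactly when $X$ is almost $\Pp$-internal. If $X\subset\acl(A\cup Y)$, then $\ell(X)\le\ell(Y)$. For definable groups $H\le G$ we have $\ell(G)\le\ell(G/H)+\ell(H)$.

Let $G$ be a connected definable abelian group. Every element is a sum of two generics, so $\ell(G)$ is the level of a generic element. The \emph{socle} $S(G)$ is the largest connected definable almost $\Pp$-internal subgroup of $G$. It is definable over the parameters of $G$, and every definable endomorphism of $G$ maps it into itself.

\begin{lemma}\label{L:Socle}
If $1\le\ell(G)=n<\infty$, then $\ell(G/S(G))\le n-1$.
\end{lemma}
\begin{proof}
Let $G$ be $A$-definable, let $g\in G$, and let $c_1,\dots,c_n$ witness $\ell(g/A)\le n$. Then $g$ lies in an almost $\Pp$-internal set $X\subset G$ definable over $A'=\acl(Ac_1\dots c_{n-1})$. Write $X$ as a finite union of indecomposable definable sets $X_j$, and pick $x_j\in X_j$. By Zilber's Indecomposability Theorem, $X_j-x_j$ generates a connected definable subgroup in finitely many steps. This subgroup is almost $\Pp$-internal, so it lies in $S(G)$. Hence $X$ meets finitely many cosets of $S(G)$, and $g+S(G)\in A'$.
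\end{proof}

\begin{lemma}\label{L:Finite}
Suppose that $G$ and $Y$ are definable over a model $M$ and that $G\subset\acl(M\cup Y)$. There is a finite set $E\subset G$ which contains $\tau(g)-g$ for all $g\in G$ and all $\tau\in\Aut(\UU/M\cup Y)$.
\end{lemma}
\begin{proof}
For $g\in G$, the set $E_g$ of all differences $\tau(g)-g$ is finite. Since $\Aut(\UU/M)$ normalises $\Aut(\UU/M\cup Y)$, there is an $M$-definable function $e$ such that $e(g)$ codes $E_g$ whenever $g$ is generic over $M$. Fix such a $g$. For $y\in G(M)$ we have $E_{g+y}=E_g$, so $e(g+y)=e(g)$. The global generic type is finitely satisfiable in $M$, so this equation also holds for $y$ generic over $Mg$. It follows that $E_g$ is the same for all generic $g$. Take $E=E_g+E_g$.
\end{proof}

\section{Canonical bases in a ring}\label{s:Cb}

In this section and the next, $R$ is an uncountable saturated ring of finite Morley rank. We show that the complexity of its canonical bases is carried by a single bi-additive map.

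Let $R^\circ$ be the connected component of the additive group. For $x\in R$ the groups $xR^\circ$ and $R^\circ x$ are connected. Hence $R^\circ$ is an ideal, and $Z=Z(R)$ is the definable subgroup $\{x\mid xR^\circ=R^\circ x=0\}$. Put
\[
V=R^\circ/(R^\circ\cap Z)\quad\text{and}\quad W=(R^\circ)^2,
\]
the latter being the subgroup generated by products of elements of $R^\circ$. Multiplication induces a map $V\times V\to W$. For $X\subset V$ let $\ann(X)=\{v\in V\mid vX=Xv=0\}$, so that $\ann(V)=0$. For a definable subgroup $H\le V$, let $H^\sharp$ be the subgroup of $W$ generated by all $hv$ and $vh$ with $h\in H$ and $v\in V$.

\begin{lemma}\label{L:Sharp}
The group $H^\sharp$ is definable and connected. Moreover:
\begin{enumerate}
\item It is a definable image of a power of $V/\ann(H)$. If $H$ is connected, it is also a definable image of a power of $H$.
\item Both $H$ and $V/\ann(H)$ embed definably in powers of $H^\sharp$.
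\end{enumerate}
\end{lemma}
\begin{proof}
The groups $hV$ and $Vh$ are connected quotients of $V/\ann(H)$, and a finite sum of them of maximal rank equals $H^\sharp$. If $H$ is connected, the same argument applies to the groups $Hv$ and $vH$. For (2), the descending chain condition gives finitely many $v_i\in V$ with trivial annihilator and finitely many $h_i\in H$ with annihilator $\ann(H)$. Use the maps $h\mapsto(hv_i,v_ih)_i$ and $v\mapsto(vh_i,h_iv)_i$.
\end{proof}

In particular $W=V^\sharp$ is $\emptyset$-definable. Since $V$ has finite index in $R/Z$, we get $\ell(W)=\ell(V)=\ell(R/Z)$. The upper bound for canonical bases comes from the following general observation.

\begin{lemma}\label{L:Reduct}
Let $\UU$ be as in Section \ref{s:Levels}, let $\UU_0$ be a one-based reduct, and let $Q$ be $\emptyset$-definable in $\UU_0^{\rm eq}$. Suppose that every automorphism of $\UU_0$ fixing $Q$ pointwise is an automorphism of $\UU$. Then $\lambda(\UU)\le\ell(Q)$.
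\end{lemma}
\begin{proof}
Let $c=\cb(\stp(a/b))$. Choose successively a model $M$ containing $b$ with $a\ind{b}M$, a real tuple $a'$ with $a\in\dcl(a')$ and $a'\ind{a}M$, and a model $N$ containing $a'$ with $N\ind{a'}M$. Then $N\ind{a}c$. By Lemma \ref{L:Fork} it suffices to prove that $c\in\dcl(N\cup Q)$. Let $\p$ be the global non-forking extension of $\tp(a'/M)$. An automorphism fixing $\p$ fixes $c$, so by Fact \ref{F:Aut} it is enough to show that every $\sigma\in\Aut(\UU/N\cup Q)$ fixes $\p$.

Let $\p_0$ be the restriction of $\p$ to the language of $\UU_0$. It is finitely satisfiable in $M$, so it is the non-forking extension of the type of $a'$ over $M$ in $\UU_0$. By one-basedness its canonical base is algebraic over $a'$ in $\UU_0$. Therefore $\p_0$ is finitely satisfiable in $N$.

Let $u$ be a real tuple. For any formula $\varphi$ of $\UU_0^{\rm eq}$, the formula
\[
\forall z\in Q^r\ \big(\varphi(x,u,z)\leftrightarrow\varphi(x,\sigma(u),z)\big)
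\]
holds for all $x$ in $N$, so it belongs to $\p_0$. Thus, if $a^*$ realises the restriction of $\p$ to $u\sigma(u)$, then $u$ and $\sigma(u)$ have the same type over $\{a^*\}\cup Q$ in $\UU_0$. By Fact \ref{F:Aut}, some automorphism of $\UU_0$ fixes $a^*$ and $Q$ pointwise and maps $u$ to $\sigma(u)$. By hypothesis it is an automorphism of $\UU$. So for every formula $\psi$ of $\UU$ we have $\psi(x,u)\in\p$ if and only if $\psi(x,\sigma(u))\in\p$.
\end{proof}

\begin{theorem}\label{T:Level}
We have $\lambda(R)=\ell(R/Z)=\ell(V)=\ell(W)<\infty$.
\end{theorem}
\begin{proof}
For the upper bound, name representatives $t_1,\dots,t_r$ of the cosets of $R^\circ$. Consider the reduct consisting of the addition, the constants $t_i$, the subgroups $R^\circ$, $Z$ and $W$, and the endomorphisms $x\mapsto t_ix$ and $x\mapsto xt_i$. This is an abelian structure, so it is one-based \cite{HP87}. Let $\sigma$ be an automorphism of the reduct which fixes $Q=V\times W$ pointwise. For $x,y\in R^\circ$ we have $\sigma(x)\sigma(y)=xy=\sigma(xy)$. As $\sigma$ also respects all products involving some $t_i$, it is a ring automorphism. Lemma \ref{L:Reduct} gives $\lambda(R)\le\ell(Q)=\ell(V)$.

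For the lower bound we use the subgroups from \cite[Proposition 2.6]{LP23}. Let $u,v,w,x$ be independent generics of $R^\circ$, and put
\[
a=(x,\ ux+v,\ xu+w)\quad\text{and}\quad c=\cb(\stp(a/uvw)).
\]
The type $\stp(a/uvw)$ is generic in a coset of the connected group $\{(y,uy,yu)\mid y\in R^\circ\}$, which is therefore its stabiliser. This group determines the image $\bar u$ of $u$ in $V$, so $\bar u\in\dcl(c)$. On the other hand, $a$ is generic in $(R^\circ)^{\times 3}$ over $u$, so $\bar u$ is generic in $V$ over $a$. Hence
\[
\ell(V)=\ell(\bar u/a)\le\ell(c/a)\le\lambda(R),
\]
and $\ell(c/a)$ is finite by Fact \ref{F:Zoe}.
\end{proof}

\section{Infinitesimal automorphisms}\label{s:Inf}

We now translate the internality of $V$ into algebra. If $\sigma$ is an automorphism of $R$ and $d=\sigma-\id$, then
\[
d(xy)=d(x)y+xd(y)+d(x)d(y).
\]
So $\sigma$ is infinitesimal if and only if $d(x)d(y)=0$ for all $x$ and $y$. This leads us to the \emph{square-zero} subgroups of $V$, by which we mean the subgroups $I$ with $I\subset\ann(I)$.

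\begin{lemma}\label{L:High}
If $\ell(V)\ge2$, there is a $\emptyset$-definable square-zero subgroup $I$ of $V$ with $\ell(V/I)<\ell(V)$.
\end{lemma}
\begin{proof}
Let $n=\ell(V)$, which is finite, let $S=S(V)$, and put $I=S\cap\ann(S)$. By Lemma \ref{L:Sharp} we have $\ell(V/\ann(S))\le\ell(S^\sharp)\le\ell(S)\le1$. By Lemma \ref{L:Socle} we have $\ell(V/S)\le n-1$. The group $V/I$ embeds definably in $V/S\times V/\ann(S)$, so its level is at most $n-1$.
\end{proof}

\begin{lemma}\label{L:Low}
If $\ell(V)\le1$ and $I$ is a definable square-zero subgroup of $V$, then $V$ is a definable image of a power of $V/I$.
\end{lemma}
\begin{proof}
Put $Y=V/I$. Since $I\subset\ann(I)$, Lemma \ref{L:Sharp} shows that $I^\sharp$, and hence $I$, is $Y$-internal. So $V$ is $Y$-analysable. By Fact \ref{F:Int} there is a model $M$, over which $I$ is defined, such that $V\subset\acl(M\cup Y)$. Then also $W\subset\acl(M\cup Y)$. Let $E\subset W$ be the finite set given by Lemma \ref{L:Finite}.

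Take $\tau\in\Aut(R/M\cup Y)$ and $x\in V$, and put $x'=\tau(x)-x$. For $y\in V(M)$ we have $x'y=\tau(xy)-xy\in E$. The definable set $\{y\in V\mid x'y\in E\}$ thus contains $V(M)$, and so it is generic. It is also a finite union of cosets of the kernel of $y\mapsto x'y$. As $V$ is connected, $x'V=0$. Symmetrically $Vx'=0$, whence $x'=0$. By Fact \ref{F:Aut} we get $V\subset\dcl(M\cup Y)$, and the statement follows by compactness.
\end{proof}

\begin{theorem}\label{T:Main}
The following are equivalent:
\begin{enumerate}
\item The theory of $R$ has the CBP.
\item The group $R/Z$, or equivalently $(R^\circ)^2$, is almost $\Pp$-internal.
\item There is a finite set $F\subset R$ such that every infinitesimal automorphism fixing $F$ pointwise induces the identity on $R/Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{T:Level}, both (1) and (2) say that $\ell(V)\le1$.

Suppose that $\ell(V)\ge2$, and take $I$ as in Lemma \ref{L:High}. Let $F$ be any finite set, enlarged so that it meets every coset of $R^\circ$. As $\ell(V/I)<\ell(V)$, we have $V\not\subset\dcl(F\cup V/I)$. By Fact \ref{F:Aut}, some automorphism $\sigma$ fixes $F$ and $V/I$ pointwise and moves an element of $V$. For every $x\in R$, the element $\sigma(x)-x$ lies in $R^\circ$ and its image in $V$ lies in $I$. So $\sigma$ is infinitesimal, and (3) fails.

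Suppose now that $\ell(V)\le1$.

\medskip
\noindent\emph{Claim.} There is a uniformly definable family $\mathcal H$ of subgroups of $V$ which contains the group of fixed points in $V$ of every infinitesimal automorphism.

\smallskip
\noindent\emph{Proof of Claim.} By the Baldwin--Saxl chain condition, the groups $\ann(X)$ for $X\subset V$ form a uniformly definable family. So do the square-zero ones among them. By Lemma \ref{L:Low}, for each such square-zero group $I$ there is a definable surjection $f_c:V^r\to V$, with parameter $c$, which is constant on the cosets of $I^r$. By compactness, finitely many definable families $(f_c)_c$ suffice for all these $I$.

Let $\sigma$ be infinitesimal, and put $X=\{\sigma(v)-v\mid v\in V\}$ and $I=\ann(\ann(X))$. From $X\subset\ann(X)$ we obtain $X\subset I\subset\ann(X)$, so $I$ is square-zero. The automorphism $\sigma$ is the identity modulo $I$, and in particular $\sigma(I)=I$. Choose $f_c$ for $I$. Then $f_{\sigma(c)}$ is also constant on the cosets of $I^r$, and hence
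\[
\sigma(f_c(y))=f_{\sigma(c)}(\sigma(y))=f_{\sigma(c)}(y)\qquad\text{for all }y\in V^r.
\]
So the group of fixed points of $\sigma$ is $\{f_c(y)\mid f_c(y)=f_{c'}(y)\}$ with $c'=\sigma(c)$. Let $\mathcal H$ consist of all subgroups of this form, for arbitrary $c$ and $c'$. This proves the claim.
\medskip

Let $M$ be a model. A definable subgroup containing $V(M)$ is generic, so it equals $V$. By compactness, some finite subset of $V(M)$ lies in no proper subgroup of $V$ belonging to $\mathcal H$. Let $F$ consist of lifts of its elements together with representatives of the cosets of $R^\circ$. An infinitesimal automorphism fixing $F$ is the identity on $V$, and hence on $R/Z$.
\end{proof}

As a first application, the problem splits along central sums.

\begin{cor}\label{C:Sum}
Suppose that $R=R_1+R_2$, where $R_1$ and $R_2$ are definable subrings with $R_1R_2=R_2R_1=0$ and $R_1\cap R_2$ finite. Then $R$ has the CBP if and only if the pure rings $R_1$ and $R_2$ have it.
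\end{cor}
\begin{proof}
Each $R_i$ is either uncountable and saturated or finite, and finite rings satisfy (1) and (3) trivially. Also $Z(R_i)=Z(R)\cap R_i$. An infinitesimal automorphism of $R$ fixing the parameters of $R_1$ and $R_2$ restricts to infinitesimal automorphisms of both. An infinitesimal automorphism of one summand which fixes $R_1\cap R_2$ pointwise extends, by the identity on the other summand, to an infinitesimal automorphism of $R$. Writing each element of a finite set $F\subset R$ as a sum of elements of $R_1$ and $R_2$, we see that (3) holds for $R$ if and only if it holds for both summands.
\end{proof}

\begin{remark}\label{R:Split}
Choose $m\ge1$ such that $R_d=mR$ is minimal, and let $R_b=\{x\mid mx=0\}$. Then $R_d$ is divisible, $R=R_d+R_b$, the two summands annihilate each other, and their intersection is finite. So $R$ has the CBP if and only if $R_d$ and $R_b$ have it.
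\end{remark}

\section{Rings of characteristic zero}\label{s:Zero}

In this section we compute $\lambda(R)$ for divisible $R$. The first subsection is essentially contained in \cite{aM90,MS17}. We give the proofs because we need to lift nilpotent scalars to the ring.

\subsection{The ring of scalars}
Let $R$ be a connected ring of finite Morley rank. Then $Z$ is its annihilator, $V=R/Z$ and $W=R^2$. Let $\pi:R\to V$ be the projection.

\begin{definition}
A \emph{scalar} of $R$ is a pair $(\alpha,\beta)$ of additive endomorphisms of $V$ and $W$ such that
\[
\beta(xy)=\alpha(x)y=x\alpha(y)\ \text{ for } x,y\in V,\quad\text{and}\quad\pi\beta=\alpha\pi\ \text{ on }W.
\]
The scalars form an associative unitary ring $\Gamma=\Gamma(R)$.
\end{definition}

Every element of the centroid induces a scalar. For divisible $R$ the converse is part of Lemma \ref{L:Lift}, so this definition agrees with the one in the introduction.

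\begin{lemma}\label{L:Gamma}
The ring $\Gamma$ is commutative and acts faithfully on $V$ and on $W$. The ring and both actions are definable in $R$, by formulas which remain valid in elementary extensions.
\end{lemma}
\begin{proof}
Each of $\alpha$ and $\beta$ determines the other, since products generate $W$ and $\ann(V)=0$. Commutativity follows from $\beta\beta'(xy)=\alpha(x)\alpha'(y)=\beta'\beta(xy)$. By finiteness of the rank, $W=u_1V+\dots+u_rV$ for some $u_i\in V$. A scalar is recovered from the elements $v_i=\alpha(u_i)$ as follows: $\beta(\sum u_iy_i)=\sum v_iy_i$, and $\alpha(x)$ is the unique $x'$ with $x'y=\beta(xy)$ and $yx'=\beta(yx)$ for all $y$. The set of tuples $(v_i)_i$ for which these rules define a scalar is definable.
\end{proof}

Assume for the rest of this section that $R$ is divisible, hence connected. If $mx\in Z$ with $m\ge 1$, then $xR=x(mR)=0$ and likewise $Rx=0$. So $V$ is a $\Q$-vector space and $Z$ is divisible. Definable subgroups of torsion-free abelian groups of finite Morley rank are divisible. Thus $W$, a definable quotient of a power of $V$, is a $\Q$-vector space, and $\Gamma$ is a $\Q$-algebra.

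The finitely generated submodules of $\Gamma$, $V$ and $W$ are definable and connected, so these three modules have finite length and all their submodules are definable. In particular $\Gamma$ is Artinian. Let $J$ be its nilradical. By Cohen's theorem \cite{iC46}, there is a unitary subring
\[
k=k_1\times\dots\times k_s\subset\Gamma,
\]
a product of fields of characteristic $0$, which maps isomorphically onto $\Gamma/J$. It need not be definable.

\begin{lemma}\label{L:Lift}
There is a decomposition of rings $R=A\times Z'$, with $Z'\subset Z$ and $W\subset A$, such that $A$ is a $k$-algebra, finitely generated as a module, and $\pi:A\to V$ is $k$-linear and onto. Every $\gamma\in\Gamma$ is induced by an element $\tilde\gamma$ of the centroid which vanishes on $Z'$ and restricts to a $k$-linear endomorphism of $A$. If $\gamma\in J$, then $\tilde\gamma$ is nilpotent.
\end{lemma}
\begin{proof}
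The group $W\cap Z$ is divisible, so it has a complement $Z'$ in $Z$. As $W\oplus Z'$ is divisible, $Z'$ has a complement $A\supset W$ in $R$. Then $R=A\times Z'$ as rings, and $\pi:A\to V$ is onto with kernel $W\cap Z$.

Choose a $k$-complement of $\pi(W)$ in $V$. Since $W\cap Z$ is divisible, this complement lifts isomorphically to a subgroup $C$ of $A$, and $A=W\oplus C$. The actions of $k$ on $W$ and on $\pi(C)$ make $A$ a finitely generated $k$-module for which $\pi$ is linear. The product factors through $V\times V\to W$, so it is $k$-bilinear.

A scalar $\gamma=(\alpha,\beta)$ is $k$-linear, as $\Gamma$ is commutative. Let $\tilde\gamma$ be $\beta$ on $W$, a $k$-linear lift of $\alpha\pi$ to $A$ on $C$, and $0$ on $Z'$. Then $\pi\tilde\gamma=\alpha\pi$, so $\tilde\gamma$ lies in the centroid. If $\gamma^n=0$, then $\tilde\gamma^n$ maps $A$ into $W\cap Z$ and vanishes on $W$, so $\tilde\gamma^{2n}=0$.
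\end{proof}

\subsection{The classification}

\begin{theorem}\label{T:Zero}
Let $R$ be a divisible ring of finite Morley rank, and let $J$ be the nilradical of $\Gamma(R)$. Then $\lambda(R)$ is the least $n\ge0$ with $J^n=0$, where $J^0=\Gamma(R)$. In particular, $R$ has the CBP if and only if $\Gamma(R)$ is reduced.
\end{theorem}
\begin{proof}
By Lemma \ref{L:Gamma} we may assume that $R$ is uncountable and saturated. By Theorem \ref{T:Level} we have to compute $\ell(V)$.

The ring $\Gamma/J$ is a finite product of infinite definable fields, so it is almost $\Pp$-internal. Each $J^iV/J^{i+1}V$ is a finitely generated module over it. Hence $J^n=0$ implies $\ell(V)\le n$.

Conversely, let $n=\ell(V)$. Define $S_0=0$ and $S_{j+1}/S_j=S(V/S_j)$. These are connected $\emptyset$-definable $\Gamma$-submodules of $V$, and $S_n=V$ by Lemma \ref{L:Socle}. It suffices to prove that
\[
JS_{j+1}\subset S_j\quad\text{for all }j,
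\]
for then $J^nV=0$, and $J^n=0$ by faithfulness.

Put $Y=V/JV$. As $J^i$ is finitely generated, $J^iV/J^{i+1}V$ is a definable image of a power of $Y$. So $V$, and with it $S_{j+1}/S_j$, is $Y$-analysable. By Fact \ref{F:Int} there is a countable set $F\subset R$, over which $Y$ is defined, with
\begin{equation}\label{E:acl}
S_{j+1}/S_j\subset\acl(F\cup Y).
\end{equation}

Write $R=A\times Z'$ as in Lemma \ref{L:Lift}. Then $A=A_1\times\dots\times A_s$, where $A_i$ is a finite-dimensional $k_i$-algebra. Let $\gamma\in J$ and let $x\in A$ with $\pi(x)\in S_{j+1}$. Fix a basis of each $A_i$. Choose a countable subfield $k_i'\subset k_i$ containing the structure constants of $A_i$, the matrix entries of $\tilde\gamma$ on $A_i$, and the coordinates of the $A_i$-components of $x$ and of the elements of $F$. The field $k_i$ is uncountable, being isomorphic to an infinite definable field. So there are $t_i\in k_i$ and a derivation $\delta_i$ of $k_i$ which vanishes on $k_i'$ and satisfies $\delta_i(t_i)=1$. Put $t=(t_i)_i\in k$.

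Let $\delta$ act on each $A_i$ by applying $\delta_i$ to coordinates, and as $0$ on $Z'$. By the choice of the $k_i'$, the map $\delta$ is a derivation of $R$ which commutes with $\tilde\gamma$, vanishes on $F\cup\{x\}$, and sends $tx$ to $x$. Since $\tilde\gamma$ is a nilpotent element of the centroid, $\tilde\gamma\delta$ is a nilpotent derivation, with values in the $\Q$-vector space $A$. Hence
\[
\sigma_m=\exp(m\tilde\gamma\delta),\qquad m\in\Z,
\]
are automorphisms of $R$. They fix $F$ pointwise. They also fix $Y$ pointwise, because $\pi(\tilde\gamma(A))\subset JV$. Finally,
\[
\sigma_m(tx)=tx+m\tilde\gamma(x).
\]
As $\pi(tx)\in S_{j+1}$, its class modulo $S_j$ has finitely many images under the $\sigma_m$, by \eqref{E:acl}. So $m\gamma\pi(x)\in S_j$ for some $m\ne0$. Since $S_j$ is a $\Q$-subspace of $V$, we conclude that $\gamma\pi(x)\in S_j$.
\end{proof}

\begin{example}\label{E:Zero}
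Let $R$ be a finite-dimensional algebra over an algebraically closed field $K$ of characteristic $0$. The elements of $K$ act as scalars, so all scalars are $K$-linear. Thus $\Gamma(R)$ is found by solving a finite linear system in the structure constants.
\begin{enumerate}
\item If $\dim_KR^2=1$, then $\Gamma(R)=K$. So the Heisenberg Lie algebras have the CBP.
\item If $\g$ is a non-abelian Lie algebra, then $\eps$ is a non-zero nilpotent scalar of $\g\ltimes\g^+=\g\otimes_K K[\eps]/(\eps^2)$. This recovers \cite[Theorem 4.9]{LP23}.
\item For $R=\C[x]/(x^n)$ we have $\Gamma(R)=R$, so $\lambda(R)=\ell(R)=n$. Hence $\lambda$ takes every positive integer value on uncountably categorical commutative rings.
\end{enumerate}
\end{example}

\begin{remark}
For $n\ge3$, the last example shows that the bound of two steps stated in \cite[Lemma 6.5]{LP23}, for the analysis of a local ring in its residue field, does not hold in characteristic $0$. We do not use that lemma. The classification in \cite{LP23} is unaffected, and follows again from Theorem \ref{T:Assoc}.
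\end{remark}

A torsion-free nilpotent group of finite Morley rank is divisible, and the Mal'cev correspondence makes it interdefinable with a Lie $\Q$-algebra on the same set, see \cite{MS17}. So Theorem \ref{T:Zero} has the following consequence.

\begin{cor}
A torsion-free nilpotent group of finite Morley rank has the CBP, as a pure group, if and only if the ring of scalars of its Mal'cev Lie algebra is reduced.
\end{cor}

\section{Associative unitary rings}\label{s:Assoc}

In this section we handle the summand of bounded exponent for connected associative unitary rings. We need the following description of their semisimple quotient.

\begin{fact}[\cite{BR77,gC78}]\label{F:Rad}
The Jacobson radical of an associative unitary ring of finite Morley rank is definable and nilpotent, and the quotient by it is a finite product of matrix rings over fields.
\end{fact}

The commutative case of the next result is \cite[Theorem 6.12]{LP23}, from which we borrow the use of multiplicative representatives.

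\begin{prop}\label{P:Pos}
A connected associative unitary ring $R$ of finite Morley rank, whose characteristic is a power of a prime $p$, is almost $\Pp$-internal.
\end{prop}
\begin{proof}
Assume that $R$ is uncountable and saturated. Let $N$ be its Jacobson radical, with $N^r=0$. By connectedness, the simple factors of $R/N$ are infinite. Let $K$ be the centre of one of them, and choose $a\in R$ lifting an element of $K$ transcendental over $\F_p$. Let $C$ be the set of elements of the double centraliser of $a$ whose residue lies in $K$. This is a definable commutative subring. Its image is an infinite definable subring of $K$, and therefore equals $K$.

Choose a power $q\ge r$ of $p$ so large that $\binom qi$ vanishes in $R$ for $0<i<r$. Then $(c+c')^q=c^q$ for $c\in C$ and $c'\in C\cap N$. So $X_K=\{c^q\mid c\in C\}$ is a definable image of $K$. It maps onto $K$ modulo $N$, since $K$ is perfect. Lift a basis of each simple factor over its centre $K$ to elements $b_{K,j}\in R$, and put $X=\sum_{K,j}X_Kb_{K,j}$. Then $X$ is almost $\Pp$-internal and $R=X+N$.

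Finitely generated left ideals of $R$ are definable and connected, so every left ideal is finitely generated. If $N^i=\sum_jRg_{ij}$, then $N^i=\sum_jXg_{ij}+N^{i+1}$. Starting from $N^0=R$, we obtain $R=\sum_{i<r}\sum_jXg_{ij}$. Thus $R$ is a definable image of a power of $X$.
\end{proof}

\begin{theorem}\label{T:Assoc}
Let $R$ be an associative unitary ring of finite Morley rank without proper ideals of finite index. Then $R$ has the CBP if and only if every central nilpotent element of $R$ has finite additive order.
\end{theorem}
\begin{proof}
The ring $R$ is connected, as $R^\circ$ is an ideal. In the notation of Remark \ref{R:Split}, the torsion of $R_d$ annihilates $R$, so it is trivial and $R=R_d\times R_b$. The condition in the statement therefore says that the centre of $R_d$ is reduced.

The ring $R_b$ is the product of its primary components, so it has the CBP by Proposition \ref{P:Pos} and Corollary \ref{C:Sum}. A scalar of $R_d$ is multiplication by its value at $1$, so $\Gamma(R_d)$ is the centre of $R_d$. Now apply Theorem \ref{T:Zero} and Remark \ref{R:Split}.
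\end{proof}

Thus, in contrast with the commutative case, a non-zero radical is no obstacle in characteristic $0$. For example, the rings of upper triangular complex matrices have the CBP.

By Cherlin and Reineke \cite{CR76}, a commutative associative unitary ring of finite Morley rank is a finite product of definable local rings with nilpotent maximal ideals. Corollary \ref{C:Sum} and Theorems \ref{T:Main} and \ref{T:Assoc} now give a characterisation with no assumption on the residue fields.

\begin{cor}\label{C:Comm}
An uncountable saturated commutative associative unitary ring of finite Morley rank has the CBP if and only if its local factors of characteristic $0$ are fields and its local factors with finite residue field satisfy condition (3) of Theorem \ref{T:Main}.
\end{cor}

\section{Finite residue fields}\label{s:Finite}

We end by examining the last condition of Corollary \ref{C:Comm}. Two reductions show that it contains a question about the derivations of arbitrary connected rings of prime characteristic. An example then shows that Theorem \ref{T:B} has no counterpart in positive characteristic. Throughout, $A$ is an uncountable saturated ring of finite Morley rank, so the infinite rings definable in $A$ have these properties too.

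\begin{prop}\label{P:Universal}
If $pA=0$ for a prime $p$, there is a commutative associative local ring $L$, definable in $A$, with residue field $\F_p$ and maximal ideal of cube zero, which has the CBP if and only if $A$ does.
\end{prop}
\begin{proof}
Let $L=\F_p[s,t]/(st,s^3,t^3)\oplus(A\times A\times A)$, with the commutative unitary product determined by
\begin{gather*}
s(x,y,z)=(0,0,x),\qquad t(x,y,z)=(0,0,y),\\
(x,y,z)(x',y',z')=(0,0,xy'+x'y).
\end{gather*}
Let $\m=(s,t)\oplus(A\times A\times A)$. All products of three elements of $\m$ vanish, so $L$ is associative and local with maximal ideal $\m$.

Identify $A$ with the last coordinate, which is the definable group $s\m\cap t\m$. The group $N=\{u\in\m\mid su,tu\in A\}$ has finite index in $L$, and $u\mapsto(su,tu)$ maps it onto $A\times A$. If $u,u'\in N$ have images $(x,y)$ and $(x',y')$, then $uu'=xy'+x'y$. Hence the product of $A$ is definable in $L$. As $L$ is definable in $A$, the structure induced on $A$ is that of the pure ring with parameters. It also follows that $(L^\circ)^2=(A^\circ)^2$. So if $A$ satisfies condition (2) of Theorem \ref{T:Main}, then so does $L$.

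Conversely, an infinitesimal automorphism $\id+d$ of $A$ acts coordinatewise on $L$ as an infinitesimal automorphism. If $d(x)\notin Z(A)$, then $(d(x),0,0)$ or $(0,d(x),0)$ lies outside $Z(L)$. So if condition (3) fails for $A$, it fails for $L$.
\end{proof}

Write $A[\eps]=A\oplus\eps A$, with $\eps^2=0$, for the ring of dual numbers over $A$. This is the triangular ring $\Lambda(A,A^+)$ of \cite{LP23}.

\begin{prop}\label{P:Dual}
Let $A$ be connected. Then $A[\eps]$ has the CBP if and only if there is a finite set $F\subset A$ such that every derivation of $A$ vanishing on $F$ takes its values in $Z(A)$.
\end{prop}
\begin{proof}
The ring $A[\eps]$ is connected, with annihilator $Z(A)[\eps]$. A derivation $d$ of $A$ gives the infinitesimal automorphism $x+\eps y\mapsto x+\eps(y+d(x))$. So the condition is necessary, by Theorem \ref{T:Main}.

Conversely, enlarge $F$ so that $A^2=\sum_{u\in F}uA$, and let $d$ be a derivation of $A[\eps]$ vanishing on $F\cup\eps F$. The two components of its restriction to $A$ are derivations of $A$, so $d(A)$ annihilates $A[\eps]$. For $x,y\in A$ we therefore have
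\[
d(\eps xy)=d(\eps x)\,y\quad\text{and}\quad d(\eps yx)=y\,d(\eps x).
\]
Taking $x\in F$ shows that $d$ vanishes on $\eps A^2$. The same equations then give $d(\eps x)\in Z(A)[\eps]$ for all $x$. Hence $A[\eps]$ satisfies condition (3) of Theorem \ref{T:Main}.
\end{proof}

In positive characteristic the CBP does not force the ring of scalars to be reduced, as the dual numbers over an algebraically closed field show. The opposite implication fails as well.

\begin{example}
Let $p$ be odd and let $\B=\B_1\oplus\B_2$ be an uncountable model of the theory of Baudisch's graded Lie $\F_p$-algebra \cite{aB09}. We use the following facts, see \cite[Section 2]{BJ22} and \cite[Section 4]{LP23}. The groups $\B_1$ and $\B_2$ are strongly minimal, $\B_2$ is the centre and is generated by $[\B_1,\B_1]$, and commuting elements of $\B_1$ are linearly dependent. Moreover $\B[\eps]$ does not have the CBP \cite[Theorem 4.14]{LP23}.

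Fix a non-zero $w\in\B_2$ and put $R=\B[\eps]/\F_pw$. By connectedness, $R/Z(R)=\B_1[\eps]$. The infinitesimal automorphisms of $\B[\eps]$ fixing $w$ descend to $R$, so $R$ does not have the CBP, by Theorem \ref{T:Main}.

We check that $\Gamma(R)=\F_p$. Let $(\alpha,\beta)$ be a scalar, which is definable by Lemma \ref{L:Gamma}. For $x\in\B_1[\eps]$, the map $y\mapsto[\alpha(x),y]-[x,\alpha(y)]$, computed in $\B[\eps]$, is a definable homomorphism from a connected group to $\F_pw$. So it vanishes. As $p$ is odd, $[\alpha(x),x]=0$. Write $\alpha=\alpha_0+\eps\alpha_1$ on $\B_1$. Every non-zero vector is then an eigenvector of $\alpha_i$, so $\alpha_i$ is multiplication by some $c_i\in\F_p$. Since $w$ is a sum of brackets of elements of $\B_1$ and $\beta$ is well defined, $(c_0+c_1\eps)w\in\F_pw$. Thus $c_1=0$. For every $y$, the element $\alpha(y)-c_0y$ now commutes with $\B_1$, and so $\alpha=c_0$.

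The same computation gives $\Gamma(\B)=\F_p$. The ring $\B$ has the CBP by Theorem \ref{T:Level}, because its square $\B_2$ has finite level and rank $1$, and hence level $1$. So $\B$ and $R$ are connected Lie rings of finite Morley rank with the same ring of scalars $\F_p$, and only the first has the CBP.
\end{example}

\end{document}
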